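# Directed polymers and interfaces in random media: proof of the confinement in a wandering tube for favorable samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monthus and Garel argued that a manifold of dimension $D<2$ in a random potential is confined in a thin tube which itself wanders on a larger scale. We prove this picture at positive temperature for samples weighted by $Z^p$, with $p>0$ real. We treat Gaussian manifolds of every effective dimension $2/3<D<2$, in any transverse dimension, with short-range or power-law correlations $r^{-\theta}$. The Gibbs measure concentrates in a single tube, whose axis is asymptotically the free manifold at temperature $1/p$. For lines and $p\le1$, this holds as soon as the weight selects samples rarer than $\exp(-\mathrm{polylog}\,L)$, a range in which the tube can be superdiffusive. For $p\ge1$ the predicted exponents $\omega$, $\nu$, $\eta$ are exact, and for lines so is the confinement exponent $\nu_S$. We also prove that disorder is strong at all temperatures for $\theta<2D/(2-D)$, with the exact order of the quenched correction, and that it is weak at high temperature above this threshold. The fluctuation exponents of typical samples are not determined here.

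## I. Introduction

An elastic manifold can move towards the favorable parts of a random potential. Monthus and Garel [1] proposed that, for internal dimension $D<2$ and decaying transverse correlations, it does so on two scales: it stays in a tube of radius $R_S$, and the tube wanders over a larger distance $R_G$. Their Imry-Ma argument extends [2] and reproduces Zhang's replica scaling [3]. Both derivations are heuristic.

We give a meaning to non-integer $D$ as follows. The sites are $x\in\{1,\dots,L\}^m$, their number is $N=L^m$, and each carries a displacement $u_x\in\mathbb R^d$. Without disorder (average $E_0$), the components of $u$ are independent fractional Brownian fields with covariance

$$g_{xy}=\tfrac12\left(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\right),\qquad 0<H<1. \tag{1}$$

Set $h=H/m$ and $D=2/(1+2h)$, and define $\mathcal L$ by $N=\mathcal L^D$. The thermal roughness is then $L^H=\mathcal L^{(2-D)/2}$, as for a manifold of dimension $D$ and size $\mathcal L$. Lines ($m=1$) already give every $2/3<D<2$, which is the range of the interfaces of [1]. The directed polymer with Gaussian steps is $m=1$, $H=1/2$.

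The partition function is

$$Z=E_0\exp\Big(\beta\sum_x V_x(u_x)\Big).$$

The $V_x$ are independent centered stationary Gaussian fields with continuous covariance $C\ge0$, of one of two kinds:

- long range: $C(r)\asymp(1+|r|)^{-\theta}$ with $0<\theta<d$;
- short range: $C(0)>0$ and $C(r)=O(|r|^{-d-1})$, in which case we set $\theta=d$.

With $a=1-h\theta>0$, the predictions of [1] are a free energy $\mathcal L^\omega$, scales $R_S\sim\mathcal L^{\nu_S}$ and $R_G\sim\mathcal L^\nu$, and a left tail of exponent $\eta$, where

$$\omega=\frac{Da}{1+a},\qquad \nu_S=\frac{Dh}{1+a},\qquad \nu=\frac{2-D+\omega}{2},\qquad \eta=1+a. \tag{2}$$

Typical samples are generally expected to have other exponents [4,5]. The closest rigorous results are these:

(i) For polymers, Lacoin [6] found the phase diagram and the order of the quenched correction, and X. Chen [7] found the far tail at fixed length.

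(ii) A thin tube around a Brownian axis was established by Ganguly, Hegde and Zhang [8] for the solvable continuum polymer in dimension $1+1$, conditioned on a large $\ln Z$. Diffusive wandering in a solvable lattice model is due to [9].

(iii) For manifolds in finite $d$, there are zero-temperature bounds for short-range disorder [10] and exact exponents for growing correlations [11].

We prove the two-scale picture without solvability or a Markov property, and we identify a regime in which (2) is exact. Write $\mathbb E$ for the disorder average, $\mu$ and $\langle\cdot\rangle$ for the Gibbs measure and its average, and

$$d\mathbb P_p=\frac{Z^p}{\mathbb EZ^p}\,d\mathbb P,\qquad \Lambda_L(p)=\frac1p\ln\mathbb EZ^p,\qquad \Lambda_L(0)=\mathbb E\ln Z .$$

Thus $\mathbb P_p$ is the ensemble of favorable samples probed by $p$ replicas. Two quantities will recur:

$$\tau=\max(1,1/p),\qquad G_L(p)=\Lambda_L(p)-\Lambda_L(p/2).$$

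The Hellinger overlap of $\mathbb P_p$ and $\mathbb P$ equals $e^{-pG_L/2}$, so $pG_L$ measures how atypical the weighted samples are. Constants $c,K>0$ depend only on $m,H,d,C$ and may change from line to line.

Section II collects exact relations. Section III turns the two local Imry-Ma arguments into inequalities (Theorem 1). Section IV proves the confinement and the wandering (Theorem 2) and the tail (Theorem 3). Section V gives the exponents and compares with other methods. The Appendix contains the required facts on (1).

## II. Exact relations for the weighted samples

In this Section $g$ is any positive definite matrix. We use three properties of $C$.

- **(C1)** If a probability $\rho$ gives mass at least $1/2$ to a ball of radius $R\ge1$, then $\iint C(r-r')\,d\rho\, d\rho\ge cR^{-\theta}$.
- **(C2)** If $\xi$ is a standard Gaussian vector, the mean of $C(r+\sigma\xi)$ is at most $K(1+\sigma)^{-\theta}$.
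- **(C3)** $C(r)\le K|r|^{-\theta}$.

For short range, (C1) follows by cutting the ball into $O(R^d)$ small cells and using Cauchy-Schwarz. The other cases are immediate.

### A. Tilt symmetry

The shifted potential $V^s_x(r)=V_x(r+s_x)$ has the same law as $V$; this is the statistical tilt symmetry [12]. Completing the square gives $Z\langle e^{\varphi\cdot u}\rangle=e^{\sigma^2/2}Z[V^{g\varphi}]$, where $\sigma^2=\varphi\cdot g\varphi$. Hence

$$\mathbb E_p\langle e^{\varphi\cdot u}\rangle^p=e^{p\sigma^2/2}. \tag{3}$$

It follows that

$$\mathbb E_p\langle e^{\varphi\cdot u}\rangle^{1/\tau}\le e^{\sigma^2/2\tau},\qquad \mathbb E_p\,\mu\big(\varphi\cdot u\ge t\sigma\sqrt\tau\big)^{1/\tau}\le e^{-t^2/2},\qquad \mathbb E_p\langle(\varphi\cdot u)^2\rangle\le\tau\sigma^2 . \tag{4}$$

The first bound is (3) for $p\le1$, and Jensen's inequality for $p\ge1$. The second follows by the exponential Chebyshev inequality. The third comes from the second order of (3), which reads $\mathbb E_p[\mathrm{Var}_\mu(\varphi\cdot u)+p\langle\varphi\cdot u\rangle^2]=\sigma^2$.

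### B. Cost of changing the elasticity

Let $\mathcal D(g,g')=\sum_j|\ln\lambda_j|$, where the $\lambda_j$ are the eigenvalues of $g^{-1}g'$. Let $\|Y\|$ stand for any one of

$$\|Y\|_p=(\mathbb EY^p)^{1/p},\qquad \|Y\|_{p/2},\qquad \|Y\|_S=\Big(\mathbb E\big[(\mathbb E_SY^{p/2})^2\big]\Big)^{1/p}.$$

Here $\mathbb E_S$ averages only over the potentials at the sites of a set $S$.

**Lemma 1.** $\big|\ln\|Z_g\|-\ln\|Z_{g'}\|\big|\le d\,\tau\,\mathcal D(g,g')$.

*Proof.* Suppose first that $g'=g+\Sigma$ with $\Sigma\ge0$. The Gaussian densities satisfy $n_{g'}\ge e^{-d\mathcal D/2}n_g$, so $Z_{g'}\ge e^{-d\mathcal D/2}Z_g$.

For the other direction, put $q=1/(2\tau)$ and let $s$ be centered Gaussian with covariance $\Sigma/q$. A Gaussian integral gives

$$\big(E_s\,n_g(u-s)^q\big)^{1/q}=e^{-d(2\tau-1)\mathcal D/2}\,n_{g'}(u).$$

Now $Z_g[V^s]=\int n_g(u-s)\,e^{\beta\sum V_x(u_x)}du$. Since $q<1$, the reverse Minkowski inequality yields, in every sample,

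$$Z_{g'}[V]\le e^{d\tau\mathcal D}\big(E_sZ_g[V^s]^q\big)^{1/q}.$$

Since $q\le p/2$, the map $Y\mapsto\|Y^{1/q}\|^q$ obeys the triangle inequality. Also $\|Z_g[V^s]\|=\|Z_g\|$ for every $s$. Therefore $\|Z_{g'}\|\le e^{d\tau\mathcal D}\|Z_g\|$.

In general, diagonalize $g$ and $g'$ simultaneously and compare each with their entrywise maximum. The two distances add up to $\mathcal D(g,g')$. ∎

### C. Dependence on the number of replicas

Expand $V_x(r)=\sum_k\xi_{x,k}\,\phi_k(r)$ in independent standard Gaussians. Then $\ln Z$ is a convex Lipschitz function of $\xi$.

W.-K. Chen [13] proved that $p\mapsto p^{-1}\ln\mathbb Ee^{pF}$ is convex whenever $F$ is a convex function of a Gaussian vector with finite exponential moments. Truncating the expansion and passing to the limit shows that $\Lambda$ is convex. It is also nondecreasing.

Next, $p^2\Lambda'(p)$ is the relative entropy of $\mathbb P_p$ with respect to $\mathbb P$. Testing against linear functions shows that this entropy is at least $\frac12\sum_{x,k}(\mathbb E_p\xi_{x,k})^2$. Integration by parts gives $\mathbb E_p\xi_{x,k}=p\beta\,\mathbb E_p\langle\phi_k(u_x)\rangle$. Thus

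$$\Lambda'(p)\ge\frac{\beta^2}2\sum_x\iint C(r-r')\,d\rho_x(r)\,d\rho_x(r'),$$

where $\rho_x$ is the law of $u_x$ under $\mathbb E_p\mu$.

Suppose that $g_{xx}\le R_0^2$ on at least half of the sites, with $R_0\ge1$. We integrate from $p/2$ to $p$, and use (4), Markov's inequality and (C1). This gives

$$G(p)\ge c\,p\beta^2N\,(\sqrt\tau R_0)^{-\theta}. \tag{5}$$

## III. The two Imry-Ma arguments as two branches of one inequality

For $a>0$, define the volume

$$w_p=\Big(\frac{\tau^{1+\theta/2}}{p\beta^2}\Big)^{1/a}. \tag{6}$$

**Theorem 1.**

(i) If $a>0$ and $p\beta^2\le1$, then $G_L(p)\ge c\,\tau N/w_p$.

(ii) If $a>0$ and $p\ge1$, then $\Lambda_L(2p)-\Lambda_L(0)\le K(1+N/w_p)$.

(iii) If $a<0$ and $\beta$ is small enough, then $\Lambda_L(1)-\Lambda_L(0)\le\ln2$ for all $L$.

### A. Energy gain against the cost of confinement

We prove (i). For $w\ge1$, confine the manifold with a mass $M=w^{-1-2h}$, that is, replace $g$ by $g_M=(g^{-1}+M)^{-1}$. The eigenvalues of $g$ satisfy $\lambda_j\le K(N/j)^{1+2h}$ (Appendix, part 1). Comparing the sum with an integral,

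$$\mathcal D(g,g_M)=\sum_j\ln(1+M\lambda_j)\le \frac{KN}{w},\qquad \mathrm{tr}\,g_M\le\frac{\mathcal D(g,g_M)}{M}\le KNw^{2h}.$$

So (5) applies to $g_M$ with $R_0=Kw^h$. Returning to $g$ by Lemma 1,

$$\frac{G_L(p)}N\ge c\,p\beta^2\big(\sqrt\tau\,w^h\big)^{-\theta}-\frac{K\tau}{w}. \tag{7}$$

Take $w=K_1w_p$. The right side becomes $(cK_1^{-h\theta}-KK_1^{-1})\,\tau/w_p$. Since $h\theta<1$, the bracket is positive for large $K_1$. ∎

### B. Upper bound on the confined branch

We prove (ii) and (iii) with the moment method used for local times of fractional Brownian motion [14]. For an integer $n\ge2$,

$$\mathbb EZ^n=e^{n\Lambda(1)}\,E_0^{\otimes n}\exp\Big(\beta^2\sum_{i<j}\sum_xC(u^i_x-u^j_x)\Big). \tag{8}$$

Integrate the replicas one at a time, using Hölder's inequality over the earlier ones. This gives $\Lambda(n)-\Lambda(1)\le\ln\Xi(n\beta^2)$, where

$$\Xi(\lambda)=\sup_f E_0\,e^{\lambda Q_f},\qquad Q_f=\sum_xC(u_x-f_x).$$

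Expand $Q_f^k$ as a sum over sites $x_1,\dots,x_k$. Let $\delta_j$ be the distance from $x_j$ to $\{0,x_1,\dots,x_{j-1}\}$. Given the earlier displacements, each component of $u_{x_j}$ has variance at least $c\,\delta_j^{2H}$ (Appendix, part 2). By (C2), the $j$-th factor contributes at most $K(1+\delta_j)^{-H\theta}$.

At most $\min(N,Kj(1+r)^m)$ sites have $\delta_j\le r$. Therefore

$$\sum_{x_j}(1+\delta_j)^{-H\theta}\le\begin{cases}KN^a j^{1-a}&(a>0),\\ Kj&(a<0).\end{cases}$$

For $a>0$, put $z=K\lambda N^a$. Then

$$\Xi(\lambda)\le\sum_k\frac{z^k}{(k!)^a}=\sum_k2^{-k}\Big(\frac{(2z)^{k/a}}{k!}\Big)^a\le2\exp\big(KN\lambda^{1/a}\big).$$

For $a<0$, we get $\Xi(\lambda)\le\sum_k(K\lambda)^k\le2$ for small $\lambda$.

Finally, convexity gives $\Lambda(1)-\Lambda(0)\le\Lambda(2)-\Lambda(1)$. Taking $n=\lceil2p\rceil$ proves (ii), and taking $n=2$ proves (iii). ∎

### C. Discussion

For $p\ge1$, Eq. (7) is the argument of [1] with the confinement term. For $p<1$, the temperature $1/p$ of the tube replaces the physical one. The balance then produces the exponents of their argument with the elastic term (Section V.B).

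At $p=1$, Theorem 1 is a statement about typical samples. For $\theta<2D/(2-D)$ and $\beta\le1$,

$$cN\beta^{2/a}\le\ln\mathbb EZ-\mathbb E\ln Z\le K(1+N\beta^{2/a}). \tag{9}$$

The $\beta$-derivative of this difference is $\beta\sum_x\mathbb E\langle C(u_x-u'_x)\rangle\ge0$, where $u,u'$ are two replicas. The difference is therefore extensive at every temperature. For $\theta>2D/(2-D)$ it stays bounded at high temperature.

The same derivative shows that the overlap per site, averaged over the disorder strength, does not vanish as $L\to\infty$. In this averaged sense, two replicas in a typical sample are not spread over a tube of growing radius.

## IV. Structure of the full manifold

**Theorem 2.** Let $p,\beta>0$, and let $\ell\le L$ be powers of $2$ such that

$$G_L(p)\ge\tau\,\frac N\ell\,(\ln L)^{m+3}. \tag{10}$$

Put $R=\sqrt\tau\,\ell^H\ln L$.

(i) *Confinement.* For $L\ge K$, with $\mathbb P_p$-probability at least $1-e^{-c\ln^2L}$,

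$$\mu\Big(\max_x|u_x-\langle u_x\rangle|>KR\Big)\le e^{-c\tau\ln^2L}.$$

(ii) *Wandering.* Consider any sequence $(L,\ell,p,\beta)$ satisfying (10), with $L\to\infty$ and $(\ell/L)^H\ln L\to0$. Under $\mathbb P_p$, the finite-dimensional distributions of

$$z\mapsto\sqrt p\,L^{-H}\langle u_{\lceil Lz\rceil}\rangle,\qquad z\in(0,1]^m,$$

converge to those of the free field (1).

The theorem does not assume $a>0$. When $a>0$, Theorem 1 and the monotonicity of $G_L$ in $p$ give (10) for every fixed $p$ and $\beta$, with $\ell$ of order $(\ln L)^{m+3}$.

The idea of the proof is that two distant tubes would each carry $p/2$ replicas. On a block where they are apart, they would lose the binding energy $G_\ell$.

### A. Cutting out a block

Tile the sites by cubes of side $\ell$. Cutting out a cube $S$ means replacing the covariance by a direct sum: the restriction of $g$ to the other sites, and an independent free manifold of size $\ell$ on $S$. After the cut, $Z$ is a product of two independent factors.

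By the Appendix (part 3) and Lemma 1, one cut changes $\ln\|Z\|$ by at most

$$\mathcal E=K\tau\,\ell^{m-1}(\ln L)^{m+2}.$$

Cut out all $N/\ell^m$ cubes in turn. Then (10) gives, for large $L$,

$$G_\ell(p)\ge\frac{\ell^m}NG_L(p)-2\mathcal E\ge\tfrac12\tau\,\ell^{m-1}(\ln L)^{m+3}. \tag{11}$$

In particular $\mathcal E\le KG_\ell/\ln L$.

Now cut out a single cube $S$. Its factor contributes $\Lambda_\ell(p)$ to $\ln\|Z\|_p$ and $\Lambda_\ell(p/2)$ to $\ln\|Z\|_S$. The other factor contributes equally to both. Hence

$$\|Z\|_S^p\le e^{-p(G_\ell-2\mathcal E)}\,\mathbb EZ^p. \tag{12}$$

### B. Two distant tubes cannot coexist

Let $A,A'$ be sets of configurations with $|u_x-u'_x|\ge R$ for all $x\in S$, $u\in A$, $u'\in A'$. Let $Z_A,Z_{A'}$ be the restricted partition functions.

We use Gaussian interpolation [15]. Let $V'$ be an independent copy of $V$. Put $V^{(t)}=tV+\sqrt{1-t^2}\,V'$ on $S$, and $V^{(t)}=V$ elsewhere. Define

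$$\Phi(t)=\mathbb E\,Z_A[V]^{p/2}\,Z_{A'}[V^{(t)}]^{p/2}.$$

By integration by parts, $\Phi'/\Phi$ equals $p^2\beta^2/4$ times an average of $\sum_{x\in S}C(u_x-u_x')$ over $u\in A$, $u'\in A'$. By (C3), and then (5) for the manifold of size $\ell$,

$$\frac{\Phi'}{\Phi}\le Kp^2\beta^2\ell^mR^{-\theta}\le\frac{K\,pG_\ell}{(\ln L)^\theta}.$$

Dropping the restrictions at $t=0$ gives $\Phi(0)\le\|Z\|_S^p$. With (12), for large $L$,

$$\mathbb E_p\big[\mu(A)\mu(A')\big]^{p/2}=\frac{\Phi(1)}{\mathbb EZ^p}\le e^{-pG_\ell/2}.$$

Call a set *heavy* if its Gibbs weight is at least $e^{-G_\ell/4}$. Markov's inequality, (11) and $p\tau\ge1$ give

$$\mathbb P_p(A\text{ and }A'\text{ are both heavy})\le e^{-pG_\ell/4}\le e^{-(\ln L)^4/8}. \tag{13}$$

### C. Confinement

Call $u$ *regular* if $|u_x|\le K_1\sqrt\tau L^H\ln L$ for all $x$, and $|u_x-u_y|\le K_1R$ whenever $x,y$ lie in the same cube. Apply the second bound of (4), with $t=\ln L$, to the $O(N^2)$ linear forms involved. For a suitable constant $K_1$,

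$$\mathbb E_p\,\mu(\text{irregular})^{1/\tau}\le KN^2e^{-(\ln L)^2/2}.$$

So, outside an event of probability $e^{-c\ln^2L}$, the irregular configurations have weight at most $e^{-\tau(\ln L)^2/4}$.

For each cube $S$, choose a site $x_S\in S$. Sort the regular configurations according to the cell of side $R$ that contains $u_{x_S}$. There are at most $KL^d$ classes.

Two classes whose cells are $(2K_1+1)R$ apart satisfy the assumption of Section IV.B. By (13) and a union bound, outside an event of probability $e^{-c\ln^2L}$, the heavy classes of every cube lie within $KR$ of each other. By (11), the other classes, summed over all cubes, weigh at most $KNL^de^{-G_\ell/4}\le e^{-\tau\ln^2L}$.

Hence there is a configuration $y$, constant on cubes and with $|y_x|\le K\sqrt\tau L^H\ln L$, such that

$$\mu\Big(\max_x|u_x-y_x|>KR\Big)\le\delta:=2e^{-\tau(\ln L)^2/4}.$$

It remains to replace $y$ by $\langle u\rangle$. By (4) and Markov's inequality, $\sum_x\langle|u_x-y_x|^2\rangle\le\tau e^{(\ln L)^2/8}$ outside an event of probability $e^{-c\ln^2L}$. Then

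$$|\langle u_x\rangle-y_x|\le KR+\delta^{1/2}\langle|u_x-y_x|^2\rangle^{1/2}\le(K+1)R .$$

This proves (i). ∎

### D. Wandering of the tube

Fix points $z_i$ and vectors $b_i$, and let $\psi\cdot u=L^{-H}\sum_ib_i\cdot u_{\lceil Lz_i\rceil}$. Eq. (3) with $\varphi=\psi/\sqrt p$ reads

$$\mathbb E_p\,e^{Y+\Delta}=e^{\psi\cdot g\psi/2},\qquad Y=\sqrt p\,\langle\psi\cdot u\rangle,\qquad \Delta=p\ln\big\langle e^{\psi\cdot(u-\langle u\rangle)/\sqrt p}\big\rangle\ge0. \tag{14}$$

By Cauchy-Schwarz and (3), $\mathbb E_pe^{2(Y+\Delta)}\le e^{2\psi\cdot g\psi}$, which is bounded. So if $\Delta\to0$ in probability, $\mathbb E_pe^Y$ converges to the Gaussian generating function, and (ii) follows.

Put $\zeta=\sqrt\tau\,\psi\cdot(u-\langle u\rangle)$. For $p\le1$ we have $\Delta=\tau^{-1}\ln\langle e^\zeta\rangle$. For $p\ge1$, expanding the exponential and using $\langle\zeta\rangle=0$,

$$\Delta\le p\,\big\langle e^{\zeta/\sqrt p}-1-\zeta/\sqrt p\big\rangle\le\langle e^\zeta\rangle+\langle e^{-\zeta}\rangle-2 .$$

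It therefore suffices to show that the nonnegative quantities $\tau^{-1}\ln\langle e^{\pm\zeta}\rangle$ tend to $0$ in probability.

Inside the tube, $|\zeta|\le\tau\epsilon$ with $\epsilon=O((\ell/L)^H\ln L)\to0$. By (i) and Cauchy-Schwarz, with probability tending to one,

$$\langle e^{\pm\zeta}\rangle\le e^{\tau\epsilon}+e^{-c\tau\ln^2L}\langle e^{\pm2\zeta}\rangle^{1/2}.$$

Moreover,

$$\tau^{-1}\ln\langle e^{\pm2\zeta}\rangle=\tau^{-1}\ln\langle e^{\pm2\sqrt\tau\,\psi\cdot u}\rangle\mp2\langle\psi\cdot u\rangle/\sqrt\tau .$$

This is bounded above in probability, by the first and third bounds of (4). The term from outside the tube therefore vanishes, which proves (ii). ∎

### E. Tail of the distribution of the free energy

**Theorem 3.** Let $a>0$. For $K(1+N\beta^{2/a})\le X\le cN$,

$$\exp\Big[-\frac K{\beta^2}\Big(\frac X{\mathcal L^\omega}\Big)^\eta\Big]\le\mathbb P\big(\ln Z\ge\mathbb E\ln Z+X\big)\le\exp\Big[-\frac c{\beta^2}\Big(\frac X{\mathcal L^\omega}\Big)^\eta\Big],$$

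with $\omega$ and $\eta$ given by (2).

*Proof.* Take $p=\kappa\beta^{-2}(X/N)^a$ for a constant $\kappa$. In the stated range $p\ge1$ and $p\beta^2\le1$. Also

$$N/w_p=\kappa^{1/a}X,\qquad pX=\kappa\beta^{-2}(X/\mathcal L^\omega)^\eta .$$

For small $\kappa$, Theorem 1(ii) gives $\Lambda(p)-\Lambda(0)\le X/2$. Markov's inequality then bounds the probability by $e^{-pX/2}$.

For large $\kappa$, Theorem 1(i) gives $\Lambda(p)-\Lambda(0)\ge X+\ln2$. The event $Z^p\ge\frac12\mathbb EZ^p$ then implies $\ln Z\ge\Lambda(0)+X$. By the Paley-Zygmund inequality and Theorem 1(ii), its probability is at least

$$\tfrac14e^{-2p[\Lambda(2p)-\Lambda(p)]}\ge e^{-KpX}.\qquad∎$$

## V. Results for polymers and interfaces

In Sections V.A and V.B we take $a>0$ and $m=1$. By Theorem 1, condition (10) holds with $\ell\asymp w_p(\ln L)^4$. The tube has radius at most $\sqrt\tau\,w_p^h$ up to logarithms. Its axis has amplitude $R_G=L^H/\sqrt p$ once $N/w_p$ exceeds a large power of $\ln L$.

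### A. Very favorable samples: $1\le p\le\beta^{-2}$

Let $N\ge w_p$. By convexity, $\mathbb E_p\ln Z=\Lambda+p\Lambda'$ lies between $\Lambda(p)$ and $\Lambda(2p)$. The mean gain $X=\mathbb E_p\ln Z-\mathbb E\ln Z$ is therefore of order $N/w_p$. Writing $X=y\mathcal L^\omega$, we obtain

$$R_S:=w_p^h\asymp y^{-h}\mathcal L^{\nu_S},\qquad R_G\asymp\beta\,y^{-a/2}\mathcal L^{\nu}. \tag{15}$$

The tube is not thinner than $R_S$, at least for integer $p\ge2$. Indeed, by (8), $\Lambda(p)-\Lambda(1)$ is nonnegative and convex in $\beta^2$, with derivative $\frac{p-1}2\sum_x\mathbb E_p\langle C(u_x-u'_x)\rangle$. Theorem 1(ii) at $2\beta^2$ then gives

$$\frac1N\sum_x\mathbb E_p\langle C(u_x-u'_x)\rangle\le KR_S^{-\theta}.$$

By (C1), the expected fraction of sites where some ball of radius $r\ge1$ holds half of the Gibbs weight is at most $K(r/R_S)^\theta$.

Together with Theorem 3, this establishes all four exponents (2) in this regime, up to logarithms for $R_S$. For the polymer they are

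$$\omega=\frac{2-\theta}{4-\theta},\qquad\nu=\frac{3-\theta}{4-\theta},\qquad\nu_S=\frac1{4-\theta},\qquad\eta=\frac{4-\theta}2 .$$

For the random-bond interface ($\theta=d=1$) in total dimension $5/3<d_t=D+1<3$, we recover

$$\nu_S=\frac{(d_t-1)(3-d_t)}{5d_t-7},\qquad \eta=\frac{5d_t-7}{2(d_t-1)}.$$

### B. Moderately favorable samples: a superdiffusive tube

The Flory exponents, called $\nu_-$ and $\omega_-$ in [1], are

$$\nu_F=\frac{4-D}{4+\theta},\qquad\omega_F=\frac{2D-(2-D)\theta}{4+\theta}.$$

Fix $\beta$ and take $p=\mathcal L^{-b}$ with $0<b<\omega_F$. Then $N/w_p$ is a positive power of $\mathcal L$, and Theorem 2 gives

$$R_G=\mathcal L^{(2-D+b)/2},\qquad \text{tube radius}\le\mathcal L^{\,b\nu_F/\omega_F+o(1)}. \tag{16}$$

The manifold is thus superdiffusive and confined at the same time. The two exponents in (16) meet at $\nu_F$ as $b\to\omega_F$.

### C. The whole favorable side

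For lines, Theorem 2 needs no information on the exponents. Whatever $d$, $\theta$ and $\beta$, it applies for $p\le1$ whenever $pG_L(p)\gg(\ln L)^{4+1/H}$.

When $pG_L(p)\to0$, on the other hand, $\mathbb P_p$ and $\mathbb P$ become indistinguishable. Apart from a polylogarithmic window, every weight $Z^p$ with $p\le1$ that changes the ensemble therefore produces a single tube with a Gaussian axis.

### D. Comparison with other methods

For $D=1$, Eq. (9) and the threshold are the discrete-time form of Lacoin's results [6]. The tail exponent for $D=1$ agrees with [7], where the constant is sharp at fixed length, and with the optimal fluctuation method [16]. The threshold for general $D$ is a standard physics prediction [5]. For $d\to\infty$, large deviations of the ground state energy were computed by replicas in [17].

For the polymer in dimension $1+1$ with $p\ge1$, the scales $R_S\sim1/p$ and $R_G\sim p^{-1/2}$ match those of [8]. That work conditions on $\ln Z$ and relies on line ensembles. We use the weight $Z^p$, and we do not prove that the two ensembles are equivalent.

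To our knowledge, all three theorems are new for $D\ne1$. For polymers, Theorem 2 extends the tube picture to non-solvable models in every transverse dimension, down to polylogarithmic deviations.

## VI. Conclusion

Confinement in a wandering tube is a true property of favorable samples. The radius is controlled by the binding energy of the replicas, and the wandering follows exactly from the tilt symmetry. The exponents of Monthus and Garel are exact once the gain exceeds a constant multiple of the difference (9) between annealed and quenched free energies, and until it becomes of order one per site.

Three questions remain open here.

- For $p\to0$ we have only the Flory lower bound on $G_L$. Our results neither confirm nor exclude (2) for the fluctuations of typical samples.
- For $m\ge2$, the surface term in $\mathcal E$ makes our bound on the radius larger than $R_S$, although the exponents $\omega$, $\nu$, $\eta$ are unaffected.
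- Theorem 1 does not treat the marginal case $a=0$.

## Appendix: Properties of the free manifold

**1. Eigenvalues.** Cover the sites by at most $(2L/k)^m$ cubes of side at most $k$, with $k\le L$. Replace $u$ on each cube by its value at one corner. This approximation has rank at most $(2L/k)^m$ and total mean square error at most $KNk^{2H}$.

The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $g$ therefore satisfy $\sum_{j>(2L/k)^m}\lambda_j\le KNk^{2H}$. Choosing $k=\lceil2L(2/j)^{1/m}\rceil$ gives $\lambda_j\le K(N/j)^{1+2h}$ for $j\ge2^{m+1}$. Smaller $j$ are covered by $\mathrm{tr}\,g\le KN^{1+2h}$.

**2. Conditional variances.** Pitt [18] proved the following for the field (1) on $\mathbb R^m$. If $0<r\le|x|$, the variance of a component at $x$, given its values at all points at distance at least $r$ from $x$, is at least $cr^{2H}$.

In particular, the inverse of any principal submatrix of $g$ has trace at most $KN$. The eigenvalues of such a submatrix thus lie in $[c/N,KN^3]$.

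**3. Cutting.** Let $S=z+\{1,\dots,\ell\}^m$ be contained in a set $B$ of sites, and let $g^B$ be the restriction of $g$ to $B$. Let $\tilde g=g^{B\setminus S}\oplus g'$, where $g'_{xy}=g_{x-z,\,y-z}$ on $S$. We show that

$$\mathcal D(g^B,\tilde g)\le K\ell^{m-1}(\ln L)^{m+2}.$$

Up to a matrix of bounded rank, $g^B-\tilde g$ consists of the entries $-\frac12|x-y|^{2H}$ with $x\in S$, $y\in B\setminus S$, and their transposes. We approximate this kernel as in the fast multipole method [19].

Starting from $S$, bisect every cube that is not a single site and whose distance to $\mathbb Z^m\setminus S$ is less than $3\sqrt m$ times its side. This leaves at most $K(\ell/k)^{m-1}$ cubes of each side $k$, hence at most $K\ell^{m-1}\ln L$ cubes in all.

Consider a remaining cube with center $x_0$ that is not a single site, and let $y\notin S$. The function $x\mapsto|x-y|^{2H}$ extends holomorphically to the complex ball $|x-x_0|\le|x_0-y|/3$, where it is bounded by $KL^2$. The cube lies in the ball of half that radius. So the Taylor polynomial of degree $K\ln L$ approximates the function within $N^{-4}$, and it has $O(\ln^mL)$ terms.

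It follows that $g^B-\tilde g$ is the sum of two symmetric matrices, one of rank at most $\varrho=K\ell^{m-1}(\ln L)^{m+1}$ and one of norm at most $N^{-3}$. By part 2 and the min-max principle, all but $\varrho$ eigenvalues of $\tilde g^{-1}g^B$ lie within $KN^{-2}$ of $1$. By part 2 again, each of the others has $|\ln\lambda|\le K\ln L$. Summing gives the bound. ∎
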